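\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{{\mathbf k}}
\newcommand{\kS}{{\bk S}}
\newcommand{\kD}{{\bk D}}
\newcommand{\kI}{{\bk I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\uS}{{\underline S}}
\newcommand{\uD}{{\underline D}}
\newcommand{\SD}{{(S,\underline D)}}
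\newcommand{\PS}{\cP_{\uS}}
\newcommand{\PD}{\cP_{\uD}}
\newcommand{\PSD}{\cP_{\SD}}
\newcommand{\ot}{\otimes}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Conn}{\textup{\textbf{(Conn)}}}
\newcommand{\Acyc}{\textup{\textbf{(Acyc)}}}
\newcommand{\Unit}{\textup{\textbf{(Unit)}}}
\newcommand{\Ret}{\textup{\textbf{(Ret)}}}

\title{\bf Homotopy Algebras Extend when Linear Maps Do}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the couples $(S,D)$ of a small category and a subcategory for
which algebra structures, strict or strongly homotopy, extend from $D$ to
$S$. For a nontrivial augmented operad over any commutative ring, this
happens exactly when morphisms of linear representations extend. This
sharpens Markl's extension theorem. We prove his conjecture on the
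extension property and show that no finite list of `moves' generates all
such couples. We also solve the extension problem for homotopy coherent
diagrams, whose answer is different.

\medskip\noindent
{\bf Classification:} 18M60, 18N70, 55U15

\medskip\noindent
{\bf Plan of the paper:}
\begin{tabular}[t]{@{}l}
\ref{s1}. Introduction\\
\ref{s2}. Diagrams and their representations -- p.~\pageref{s2}\\
\ref{s3}. Classical and homotopy extensions -- p.~\pageref{s3}\\
\ref{s4}. Extensions of coherent diagrams -- p.~\pageref{s4}\\
\ref{s5}. Operads without augmentation -- p.~\pageref{s5}\\
\ref{s6}. Moves -- p.~\pageref{s6}\\
\ref{s7}. Appendix (remaining proofs) -- p.~\pageref{s7}
\end{tabular}
\end{abstract}

\section{Introduction}\label{s1}

Boardman and Vogt~\cite{BV} expressed the homotopy invariance of a structure
by a short list of extension statements. For instance, the structure should
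pass along a homotopy equivalence, and a homotopy inverse of a morphism
should again be a morphism. Markl~\cite{M} proved these `moves' for strongly
homotopy algebras in chain complexes, and placed them in the following
general frame.

Let $\cP$ be an operad, $S$ a small category and $D\subset S$ a subcategory.
An {\em $\SD$-diagram of $\cP$-algebras\/} is a functor from $S$ to chain
complexes whose restriction to $D$ has been lifted to $\cP$-algebras. One
asks whether the lift extends to $S$. There is a colored operad $\PSD$ for
$\SD$-diagrams, a colored operad $\PS$ for $S$-diagrams of $\cP$-algebras,
and a canonical map $\phi:\PSD\to\PS$. The couple $(S,D)$ has the
{\em classical extension property\/} if $\phi$ has a left inverse, and the
{\em homotopy extension property\/} if a cofibrant model of $\phi$ has one.
The main theorem of~\cite{M}, its Theorem~27, says that these two properties
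are equivalent. It is stated for finite $S$, over a field $\bk$ of
characteristic zero, and for $\cP$ with trivial differential, $\cP(0)=0$ and
$\cP(1)=\bk$.

That theorem does not tell when the properties hold. Markl conjectured that
the classical one holds as soon as each individual diagram extends
\cite[Conjecture~8]{M}. In the Problem closing his Section~2 he asked for a
characterization of the couples that have it, whether they are generated by
a finite list of moves, and whether they are the same for all nontrivial
augmented operads. We answer these questions.

Let $I$ be the set of arrows of $S$ that factor through an object of $D$.
For $u:s\to t$ in $I$, let $\Fact(u)$ be the category of factorizations
$s\to d\to t$ of $u$ in $S$ with $d$ an object of $D$. Its morphisms are the
arrows $d\to d'$ {\em of $D$\/} making both triangles commute. The answers
involve four conditions.

\begin{itemize}
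\item[] \Conn\ For each $u\in I$, the category $\Fact(u)$ is connected.
\item[] \Acyc\ For each $u\in I$, the nerve of $\Fact(u)$ has the
$\bk$-homology of a point.
\item[] \Unit\ There are linear combinations $e_s\in\kI(s,s)$, one for each
object $s$ of $S$, such that $e_tu=u=ue_s$ for all $u:s\to t$ in $I$.
\item[] \Ret\ Each object of $S$ is a retract of an object of $D$.
\end{itemize}

Clearly \Acyc\ implies \Conn, and \Ret\ is the case $e_s=1_s$ of \Unit. For
finite $S$, checking \Conn\ and \Unit\ amounts to inspecting finitely many
finite graphs and solving one system of linear equations.

We treat a third property as well. In practice one is given a homotopy
coherent $S$-diagram of complexes and, separately, a strongly homotopy
$\cP$-structure on its restriction to $D$. Such data need not form an
algebra over a resolution of $\PSD$. They lead to the {\em coherent
extension property\/} of Definition~\ref{coherent}. For every nontrivial
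dg-operad (see the conventions below), over every commutative ring, we
obtain the following necessary and sufficient conditions
(Theorems~\ref{main}, \ref{main2} and~\ref{nonaug}).

\begin{center}
\begin{tabular}{l|c|c}
extension property & $\cP$ augmented & $H(\cP)$ not augmented\\ \hline
classical or homotopy & \Conn\ and \Unit & \Conn\ and \Ret\\
coherent & \Acyc\ and \Unit & \Acyc\ and \Ret
\end{tabular}
\end{center}

The table covers all nontrivial operads with trivial differential. For
finite $S$, Theorem~\ref{finite} settles the homotopy and coherent
properties for the remaining nontrivial dg-operads; for infinite $S$ we
leave that case open. The conjecture is proved in Corollary~\ref{conj}, and
Theorem~\ref{nolist} shows that there is no finite list of moves.

\medskip\noindent
{\bf Meaning of the conditions.}
Together, \Conn\ and \Unit\ say that each $D$-linear map between two
representations of $S$ extends to an $S$-linear map. Likewise, \Acyc\ and
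\Unit\ say this for the derived categories. So the extension problem for an
augmented operad is always equivalent to a linear one. Its answer may depend
on the characteristic (Example~\ref{sandwich}), and the coherent property is
strictly stronger than the other two (Example~\ref{poset}).

\medskip\noindent
{\bf Comparison with other work.}
Transfer along weak equivalences was generalized to operads and props in
model categories by Berger--Moerdijk~\cite{BM}, Johnson--Yau~\cite{JY} and
Fresse~\cite{F}. Transfer along a single chain map was refined in
\cite{M2,MR,Pe}. These results concern particular moves. We know of no
earlier classification of couples.

The conjunction of \Conn\ and \Ret\ is the description of lax epimorphisms
of categories found by Ad\'amek, El Bashir, Sobral and
Velebil~\cite{AEBSV}. The conjunction of \Acyc\ and \Ret\ describes
homological epimorphisms in the sense of Geigle and Lenzing~\cite{GL}. The
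link between full functors, split counits and central idempotents is studied
by Ardizzoni, Caenepeel, Menini and Militaru~\cite{ACMM}, and
Proposition~\ref{full} is a variation on that theme. The retraction of
Proposition~\ref{suff} generalizes Salvatore's example
\cite[Example~12]{M}. The filtration used in the Appendix is an operadic
form of the usual filtration of a free product of algebras; see
\cite{BCL,CL} for derived free products. Example~\ref{sandwich} is modeled
on the r\^ole of sandwich matrices in semigroup algebras~\cite{Mu}.

\medskip\noindent
{\bf Conventions.}
The ground ring $\bk$ is commutative and nonzero, and complexes may be
unbounded. Operads are symmetric colored dg-operads, and constants
(operations of arity $0$) are allowed. An operad is {\em unary\/} if it is
concentrated in arity $1$. The operad $\cP$ has one color. It is
{\em augmented\/} if it admits a morphism to the initial operad $\mathbf 1$.

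We call $\cP$ {\em nontrivial\/} if there is a homogeneous cycle
$p\in\cP(n)$, $n\ge1$, such that the unit and $p$ form a basis of a direct
summand of the complex $\bigoplus_m\cP(m)$. Over a field this just says that
$H(\cP)$ has an operation of positive arity which is not a multiple of the
unit. The operads for associative, commutative and Lie algebras, and the
unital versions of the first two, are nontrivial over every ring.

\section{Diagrams and their representations}\label{s2}

Let $\kS(s,t)$ be the free module on the arrows $s\to t$. We regard $\kS$ as
a unary operad. An {\em $S$-module\/} is a functor from $S$ to
$\bk$-modules, and a dg $S$-module is a functor to complexes. Restriction
from $S$-modules to $D$-modules has the left adjoint $\kS\ot_D-$, with
counit
\[
\varepsilon_M:\kS\ot_DM\longrightarrow M .
\]

Suppose that \Unit\ holds. For any arrow $v:s\to t$, both $e_tv$ and $ve_s$
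lie in $\kI$, so $e_tv=e_tve_s=ve_s$. Thus $e=(e_s)$ is a central
idempotent, and each $S$-module splits as $eM\oplus(1-e)M$. Moreover
$e\,\kS=\kI$, and $e_d=1_d$ for objects $d$ of $D$.

\begin{lemma}\label{tor}
For objects $s,t$ of $S$,
\begin{equation}\label{eqtor}
\Tor^D_m\bigl(\kS(-,t),\kS(s,-)\bigr)\cong
\bigoplus_{u\in I(s,t)}H_m(\Fact(u);\bk).
\end{equation}
Condition \Conn\ holds if and only if $\varepsilon_M$ is injective for all
$M=\kS(s,-)$. Assume \Unit\ and let $M$ be any dg $S$-module. Then \Conn\
implies that $\kS\ot_DM\to eM$ is an isomorphism, and \Acyc\ implies that
$\kS\ot^L_DM\to eM$ is a homology isomorphism.
\end{lemma}

\begin{proof}
The bar complex computing the left side of~\eqref{eqtor} has a basis of
strings $s\to d_0\to\cdots\to d_m\to t$ whose inner arrows are in $D$. Those
with composite $u$ are the $m$-simplices of the nerve of $\Fact(u)$. This
gives~\eqref{eqtor}. The counit of $\kS(s,-)$ sends each component of
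$\Fact(u)$ to $u$. The remaining claims follow for $M=\kS(s,-)$. They pass
to all $M$ by right exactness in the first case, and by taking a semifree
resolution of $M$ in the second.
\end{proof}

We shall use the standard fact that a right adjoint is full if and only if
every component of the counit has a left inverse
\cite[Proposition~2.5]{ACMM}.

\begin{proposition}\label{full}
Restriction from $S$-modules to $D$-modules is full if and only if \Conn\
and \Unit\ hold.
\end{proposition}

\begin{proof}
Under the two conditions, $\varepsilon_M$ is the inclusion of the direct
summand $eM$.

Conversely, let every $\varepsilon_M$ have a left inverse. Then \Conn\ holds
by Lemma~\ref{tor}. The image $\kI(s,-)$ of the counit is a direct summand
of $\kS(s,-)$. Let $e_s$ be the image of $1_s$ under a projection onto it.
Then $ue_s=u$ for all $u\in I(s,t)$.

It remains to prove that $x:=u-e_tu$ is zero. Each arrow $w:t\to d$ into an
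object of $D$ satisfies $we_t=w$, so $wx=0$. Hence the submodule $N$ of
$M:=\kI(s,-)$ generated by $x$ vanishes on $D$. The injective map
$\varepsilon_{M/N}$ is therefore the composite of the surjection
$\varepsilon_M$ with the projection $M\to M/N$. This forces $N=0$.
\end{proof}

\begin{lemma}\label{fullsub}
If $D$ is a full subcategory, then \Unit\ implies \Acyc.
\end{lemma}

\begin{proof}
For $d\in D$ the module $M=\kS(d,-)$ restricts to $\kD(d,-)$, so
$\kS\ot^L_DM\to M$ is a homology isomorphism. Writing $e_s$ as a combination
of composites $s\to d_j\to s$ exhibits $\kI(s,-)$ as a retract of
$\bigoplus_j\kS(d_j,-)$. So the same holds for $M=\kI(s,-)$. This module
agrees with $\kS(s,-)$ on $D$, and we conclude by~\eqref{eqtor}.
\end{proof}

The next lemma explains why augmentations matter.

\begin{lemma}\label{L}
If \Ret\ fails, there is an $S$-module $L$ which vanishes on $D$ and has the
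following property. Suppose that $L$, placed in a single degree, is an
$S$-diagram of algebras over a one-colored operad $\cG$ whose constants act
as zero. Then $\cG$ is augmented.
\end{lemma}

\begin{proof}
Let $s$ be an object which is not a retract of an object of $D$. The arrows
with no left inverse span a submodule of $\kS(s,-)$; let $L$ be the
quotient. Then $L(t)$ is free on the left invertible arrows $s\to t$, so $L$
vanishes on $D$.

Let $\sigma:L(s)\to\bk$ be the sum of coefficients. For an endomorphism $h$
of $L$ put $\chi(h):=\sigma(h(1_s))$. A left invertible $x:s\to s$ sends
basis elements of $L(s)$ to basis elements, so
$\sigma(h(x))=\sigma(x\,h(1_s))=\chi(h)$. Thus $\sigma h=\chi(h)\sigma$, and
$\chi$ is an algebra homomorphism.

Elements of $\cG(1)$ act by endomorphisms of $L$. Define $\cG\to\mathbf 1$
by $\chi$ in arity $1$ and by zero in other arities. A partial composite of
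arity $1$ has either two unary factors or a constant factor, and in the
second case it acts as zero. So we have defined an operad morphism.
\end{proof}

\section{Classical and homotopy extensions}\label{s3}

The operad for $S$-diagrams of $\cP$-algebras has components
\begin{equation}\label{PSformula}
\PS(s_1,\dots,s_n;t)=\cP(n)\ot\kS(s_1,t)\ot\cdots\ot\kS(s_n,t).
\end{equation}
We write $p_t(u_1,\dots,u_n)$ for $p\ot u_1\ot\cdots\ot u_n$, and $p_t$ if
all $u_j$ are identities. Composition is determined by those of $\cP$ and
$S$, together with the rule
\begin{equation}\label{rule}
v\,p_t(u_1,\dots,u_n)=p_{t'}(vu_1,\dots,vu_n)
\quad\mbox{for each arrow }v:t\to t'.
\end{equation}
Composition at the output makes $\PS$ a dg $S$-module. By
\eqref{PSformula}, $H(\PS)=H(\cP)_{\uS}$.

The operad $\PSD$ is the pushout of $\kS\leftarrow\kD\to\PD$, and
$\phi:\PSD\to\PS$ is the induced map. Here and below, an operad colored by
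the objects of $D$ is regarded, when necessary, as colored by those of $S$,
by adjoining identities.

\begin{proposition}\label{suff}
Assume \Conn\ and \Unit, and let the unit $\bk\to\cP(1)$ be injective. Then
$\phi$ is an isomorphism onto
\[
\cT:=(1-e)\kS\oplus e\PS\subset\PS .
\]
If moreover $\cP$ is augmented or \Ret\ holds, then $\phi$ has a left
inverse.
\end{proposition}

\begin{proof}
For $d\in D$, the expression $p_d(u_1,\dots,u_n)$ makes sense in $\PSD$ for
arbitrary arrows $u_j$ of $S$. This defines a map of dg $D$-modules from
$\PS$ to $\PSD$, hence a map of dg $S$-modules
\[
\mu:\kS\ot_D\PS\longrightarrow\PSD .
\]
The composite $\phi\mu$ is the counit. By Lemma~\ref{tor} it is an
isomorphism onto $e\PS$. In particular, each element of $\kS\ot_D\PS$ with
output $d\in D$ has the form $1_d\ot x$.

Let $U\subset\PSD$ be the sum of the images of $\kS$ and of $\mu$. By the
last remark, the part of $U$ with output $d\in D$ is spanned by the elements
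$p_d(u_1,\dots,u_n)$. So $U$ is stable under left composition with the
operations $q_d$, $q\in\cP$. It contains the identities, and it is stable
under permutations and under left composition with arrows of $S$. Therefore
$U=\PSD$. The image of $e\,\kS=\kI$ lies in that of $\mu$, so
\[
(1-e)\kS\oplus(\kS\ot_D\PS)\longrightarrow\PSD
\]
is onto. Its composite with $\phi$ is an isomorphism onto $\cT$, which
proves the first claim. In particular $\cT$ is a suboperad, equal to $\PS$
if \Ret\ holds.

We claim that $J:=\{x\in\PS;\ ex=0\}$ is an ideal. It is clearly a right
ideal. For $x\in J$ and $w\in I(t,t)$, rule~\eqref{rule} gives
\[
w\,p_t(u_1,\dots,u_jx,\dots,u_n)=p_t(wu_1,\dots,wu_jx,\dots,wu_n)=0,
\]
because $wu_j=wu_je$. Since $e_t$ is a combination of such arrows $w$, the
claim follows.

An augmentation of $\cP$ induces a retraction $\epsilon:\PS\to\kS$, and then
$\PS=\cT\oplus(J\cap\Ker\epsilon)$. The projection onto a suboperad along an
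ideal is an operad morphism. It provides the left inverse.
\end{proof}

To prove that the conditions are necessary, we encode a $D$-linear map in an
algebra structure. We allow a little more generality, for use in
Section~\ref{s4}.

\begin{example}[the test diagram]\label{test}
Let $\kD\to\cE\to\kS$ be a factorization of the inclusion through a unary
operad; in this section $\cE=\kS$. Let $X,Y$ be dg $\cE$-modules and
$f:X|_D\to Y|_D$ a morphism of dg $D$-modules. Fix a homogeneous
$p\in\cP(n)$, $n\ge1$. Let $F$ be the free $\cP$-algebra on cycles
$x_1,\dots,x_n$ of degree $0$, and put
\[
y:=p(x_1,\dots,x_n)\in F,\qquad \omega:=y\ot x_n-x_n\ot y\in F\ot F .
\]

Consider the dg $\cE$-module $C:=\bk\oplus X\oplus(F\ot Y)$, where $\bk$ is
the constant $S$-module. Make $C|_D$ a diagram of commutative dg-algebras,
with unit $1\in\bk$ and with zero product on $X\oplus(F\ot Y)$. Then
\[
V:=F\ot C=F\oplus(F\ot X)\oplus(F\ot F\ot Y)
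\]
is a dg $\cE$-module, and $V|_D$ is a diagram of $\cP$-algebras. Let $g$ be
the automorphism of the dg module $V|_D$ which is the identity on the first
and third summands and satisfies
\[
g(a\ot\xi)=a\ot\xi+x_n\ot a\ot f(\xi),\qquad a\in F,\ \xi\in X(d).
\]
The {\em test diagram\/} is $V$ with the conjugate structure, in which
$q\in\cP(m)$ acts on $V|_D$ by $g^{-1}q\,g^{\ot m}$. For this structure,
\begin{equation}\label{key}
\begin{split}
p_d(x_1\ot1,\dots,x_{n-1}\ot1,x_n\ot\xi)
&=g^{-1}\bigl(y\ot\xi+y\ot x_n\ot f(\xi)\bigr)\\
&=y\ot\xi+\omega\ot f(\xi).
\end{split}
\end{equation}

If $\cP$ is nontrivial, we take $p$ as in the definition of that notion. The
parts of $F$ of multidegrees $(0,\dots,0,1)$ and $(1,\dots,1)$ are $\cP(1)$
and $\cP(n)$. So $x_n,y$ is a basis of a direct summand of the complex $F$.
The tensor product of the functionals dual to $y$ and to $x_n$ is then a
chain map $\kappa:F\ot F\to\bk$ of degree $-|p|$ with $\kappa(\omega)=1$.
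\end{example}

Let us say that an $\SD$-diagram $V$ {\em extends on homology\/} if the
$\SD$-diagram of $H(\cP)$-algebras $H(V)$ extends to an $S$-diagram of
$H(\cP)$-algebras.

\begin{proposition}\label{nec}
Let $\cP$ be nontrivial. If every $\SD$-diagram of $\cP$-algebras extends on
homology, then restriction from $S$-modules to $D$-modules is full.
\end{proposition}

\begin{proof}
Let $X,Y$ be $S$-modules, placed in degree $0$, and let $V$ be the test
diagram of $f:X|_D\to Y|_D$. Let $\bar\kappa:H(V)\to Y$ be induced by the
projection to the third summand followed by $\kappa\ot1$. Choose an
extension on homology and put, for $s\in S$ and $\xi\in X(s)$,
\[
\tilde f(\xi):=\bar\kappa\Bigl([p]_s\bigl([x_1\ot1],\dots,[x_{n-1}\ot1],
[x_n\ot\xi]\bigr)\Bigr).
\]
This is a composite of maps natural over $S$. It restricts to $f$
by~\eqref{key}.
\end{proof}

We now turn to resolutions. A graded collection is {\em projective\/} if it
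is a direct summand of one generated freely over $\bk$ and the symmetric
groups. A {\em cofibration\/} is an inclusion $\cG\to\cG*\Gamma(Z)$ into the
coproduct with a free operad, where $Z=\bigoplus_jZ_j$ is a sum of
projective collections over a well-ordered set and
$\partial Z_j\subset\cG*\Gamma(Z_{<j})$. Over a field of characteristic zero
all collections are projective, so the elemental cofibrations of~\cite{M}
are included. A {\em trivial fibration\/} is a surjective homology
isomorphism. A {\em resolution\/} is a trivial fibration whose source is
obtained from the initial operad by a cofibration.

The next lemma is \cite[Theorem~19 and Lemma~20]{M}. The arguments work over
any ring.

\begin{lemma}\label{lift}
Each operad map is a cofibration followed by a trivial fibration, and a map
of unary operads factors in this way through a unary operad. Cofibrations
have the left lifting property with respect to trivial fibrations.
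\end{lemma}

\begin{proof}
Given a map $\alpha$, consider the homogeneous pairs $(z,q)$ with
$\partial z=0$ and $\alpha(z)=\partial q$. For each pair adjoin a free
generator with boundary $z$ and image $q$, and repeat this countably many
times. This gives the factorization. In the unary case only arity $1$ is
needed. If $\alpha$ is a trivial fibration, then
$x\mapsto(\partial x,\alpha(x))$ maps onto the collection of these pairs. So
a lift can be defined successively on the projective collections $Z_j$.
\end{proof}

Choose a resolution $\alpha:\cR_\SD\to\PSD$. Its algebras are the
{\em strongly homotopy $\SD$-diagrams}. Factor $\phi\alpha$ as a cofibration
$\iota:\cR_\SD\to\cR_\uS$ followed by a trivial fibration
$\beta:\cR_\uS\to\PS$. The homotopy extension property means that $\iota$
has a left inverse. A strongly homotopy diagram {\em extends\/} if its
structure map factors through $\iota$. Our main theorem holds for all
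choices of these data.

\begin{theorem}\label{main}
Let $\cP$ be a nontrivial augmented operad over a commutative ring, and $D$
a subcategory of a small category $S$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $(S,D)$ has the homotopy extension property.
\item[\rm(b)] $(S,D)$ has the classical extension property.
\item[\rm(c)] Every strongly homotopy $\SD$-diagram of $\cP$-algebras
extends.
\item[\rm(d)] Every $\SD$-diagram of $\cP$-algebras extends.
\item[\rm(e)] Restriction from $S$-modules to $D$-modules is full.
\item[\rm(f)] Conditions \Conn\ and \Unit\ hold.
\end{itemize}
\end{theorem}

\begin{proof}
Propositions~\ref{full} and~\ref{suff} give
(e)$\Rightarrow$(f)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) is
Markl's argument. If $\psi\phi=1$, then $\psi\beta\iota=\alpha$, and
Lemma~\ref{lift} lifts $\psi\beta$ through $\alpha$ to a left inverse of
$\iota$. Composing structure maps with left inverses gives
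(a)$\Rightarrow$(c) and (b)$\Rightarrow$(d).

By Proposition~\ref{nec}, it remains to see that under (c) or (d) each
$\SD$-diagram $V$ extends on homology. This is clear for (d). Under (c), the
action of $\cR_\SD$ on $V$ through $\alpha$ extends to $\cR_\uS$. So
$H(\cR_\uS)=H(\cP)_\uS$ acts on $H(V)$. The arrows of $S$ and the cycles
$q_d$, with $q\in\cP$ and $d\in D$, lift to cycles of $\cR_\SD$. Hence they
act on $H(V)$ in the original way.
\end{proof}

The operads of \cite[Section~2]{M} are defined over a field and have no
constants. In that setting no condition on homology is needed for the
classical property.

\begin{corollary}[Markl's conjecture]\label{conj}
Let $\cP$ be a nonzero dg-operad over a field, with $\cP(0)=0$. Then $(S,D)$
has the classical extension property if and only if every $\SD$-diagram of
$\cP$-algebras extends. For $\cP\ne\mathbf 1$, this is equivalent to \Conn\
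and \Unit\ if $\cP$ is augmented, and to \Conn\ and \Ret\ if it is not.
\end{corollary}

\begin{proof}
For $\cP=\mathbf 1$ the map $\phi$ is the identity. Otherwise suppose that
every diagram extends, and choose a homogeneous $p$ which is not a multiple
of the unit. Formula~\eqref{key} does not require $p$ to be a cycle. Since
$\omega\ne0$, there is a linear functional $\kappa$ with $\kappa(\omega)=1$.
The proof of Proposition~\ref{nec}, with $V$ in place of $H(V)$, shows that
restriction is full. So \Conn\ and \Unit\ hold. If \Ret\ fails, the module
$L$ of Lemma~\ref{L} is an $\SD$-diagram, with zero algebras over $D$. It
extends, so $\cP$ is augmented. Proposition~\ref{suff} closes the circle of
implications.
\end{proof}

In particular, in this setting a couple which has the extension property for
one augmented operad different from $\mathbf 1$ has it for all augmented
operads.

\section{Extensions of coherent diagrams}\label{s4}

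So far we formed a pushout and resolved it afterwards. We now reverse the
order. Choose a unary resolution $\cA\to\kD$ and factorizations
\[
\cA\longrightarrow\cB\longrightarrow\kS,\qquad
\cA\longrightarrow\cO\longrightarrow\PD
\]
into a cofibration and a trivial fibration, with $\cB$ unary. Let $\cQ$ be
the pushout of $\cB\leftarrow\cA\to\cO$. A $\cQ$-algebra consists of a
homotopy coherent $S$-diagram of complexes and a strongly homotopy
$D$-diagram of $\cP$-algebras with the same underlying coherent $D$-diagram.
There is an obvious surjection $\cQ\to\PSD$. Factor its composite with
$\phi$ as a cofibration $\cQ\to\cQ_\uS$ followed by a trivial fibration
$\cQ_\uS\to\PS$.

\begin{definition}\label{coherent}
A {\em coherent $\SD$-diagram\/} is a $\cQ$-algebra. It {\em extends\/} if
it is the restriction of a $\cQ_\uS$-algebra. The couple $(S,D)$ has the
{\em coherent extension property\/} if $\cQ\to\cQ_\uS$ has a left inverse.
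\end{definition}

The result of this section, again valid for all choices, is as follows.

\begin{theorem}\label{main2}
Under the assumptions of Theorem~\ref{main}, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $(S,D)$ has the coherent extension property.
\item[\rm(b)] Every coherent $\SD$-diagram extends.
\item[\rm(c)] Restriction from the derived category of $S$-modules to that
of $D$-modules is full.
\item[\rm(d)] Conditions \Acyc\ and \Unit\ hold.
\end{itemize}
\end{theorem}

For the proof, factor $\kD\to\kS$ as a cofibration $\kD\to\cE$ followed by a
trivial fibration, with $\cE$ unary. Lemma~\ref{lift} gives a map
$\gamma:\cB\to\cE$ over $\kS$ which extends $\cA\to\kD$. We write
$\circ_\cA$ for the composition product of a right and a left $\cA$-module,
and $\ot_\cA$ when the first factor is unary. Only the colors of $D$ take
part in these products. The next two statements are proved in the Appendix.

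\begin{lemma}\label{compare}
{\rm(i)} The functors $\cB\ot_\cA-$ and $\cE\ot_D-$ preserve homology
isomorphisms. For a dg $D$-module $N$, the map $\cB\ot_\cA N\to\cE\ot_DN$
induced by $\gamma$ is a homology isomorphism, and both sides compute
$\kS\ot_D^LN$.

{\rm(ii)} The maps $\cO\circ_\cA\cB\to\PD\circ_\kD\cE\to\PS$ are homology
isomorphisms on all components with output in $D$.
\end{lemma}

\begin{theorem}\label{glue}
Assume \Acyc\ and \Unit, and let the unit $\bk\to\cP(1)$ be injective. Then
$\cQ\to\PSD$ is a resolution.
\end{theorem}

The test diagram also detects the higher homology of the categories
$\Fact(u)$.

\begin{proposition}\label{nec2}
Let $\cP$ be nontrivial, and suppose that every coherent $\SD$-diagram
extends. Then every $\SD$-diagram extends on homology, and \Acyc\ and \Unit\
hold.
\end{proposition}

\begin{proof}
Arrows of $S$ lift to cycles of $\cB$, and cycles of $\PD$ lift to cycles of
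$\cO$. So the first claim follows as in the proof of Theorem~\ref{main}.
Propositions~\ref{nec} and~\ref{full} then give \Conn\ and \Unit.

Fix objects $s,t$ and put
\[
X:=\cE(s,-),\qquad Y:=\cE\ot_DX,\qquad f(\xi):=1\ot\xi .
\]
By Lemma~\ref{compare}(i) and~\eqref{eqtor}, we must show that each class
$w\in H_m(Y(t))$ with $m>0$ is zero. The test diagram $V$ of $f$ is an
algebra over the pushout $\cQ'$ of $\cE\leftarrow\kD\to\PD$. The map
$\gamma$ induces a factorization $\cQ\to\cQ'\to\PS$, which makes $V$ a
coherent diagram. We construct an operation which has to vanish on $H(V)$
and whose value contains $w$.

Let $\pi:X\to\bk$ be the map to $\kS(s,-)$ followed by the sum of
coefficients. Up to homology isomorphisms,
$\pi^{\ot n-1}\ot1:X^{\ot n}\to X$ is the analogous map
$\kS(s,-)^{\ot n}\to\kS(s,-)$; here we use that the components of $\cE$ are
flat (Lemma~\ref{flat}). The latter map has the $D$-linear section
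$u\mapsto u\ot\cdots\ot u$. Hence there is a cycle
\[
z\in\cE(-,t)\ot_DX^{\ot n}
\]
of degree $m$ whose image $z'\in Y(t)$ under $\pi^{\ot n-1}\ot1$ represents
$w$.

Composition in $\cQ$ and $\cQ'$ gives a commutative square
\[
\begin{array}{ccc}
\cB\ot_\cA(\cO\circ_\cA\cB)&\longrightarrow&\cQ\\
\downarrow&&\downarrow\\
\cE\ot_D(\PD\circ_\kD\cE)&\longrightarrow&\cQ'
\end{array}
\]
whose left arrow is a homology isomorphism by Lemma~\ref{compare}. The
component of the lower left corner with $n$ inputs $s$ and output $t$ is
$\cP(n)\ot\bigl(\cE(-,t)\ot_DX^{\ot n}\bigr)$. So the class of $p\ot z$ in
$H(\cQ')$ comes from a class $c\in H(\cQ)$.

The image of $p\ot z$ in $\PS$ is zero, because $z$ has positive degree and
$\kS(s,t)^{\ot n}$ is concentrated in degree $0$. Hence $c$ vanishes in
$H(\cQ_\uS)$. Since $V$ extends, $c$ acts as zero on $H(V)$.

On the other hand, evaluate $p\ot z$ on the cycles
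$x_1\ot1,\dots,x_{n-1}\ot1,x_n\ot1_s$ of $V(s)$. An element $\xi\in\cE(s,d)$
sends $x_j\ot1$ to $\pi(\xi)\,x_j\ot1$, and $x_n\ot1_s$ to $x_n\ot\xi$.
By~\eqref{key}, the component of the result in $F\ot F\ot Y(t)$ is
$\omega\ot z'$. Applying the chain map $\kappa\ot1$, we find that $z'$ is a
boundary. Thus $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The implication (a)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(d) is
Proposition~\ref{nec2}. Under (d), Theorem~\ref{glue} allows us to take
$\cR_\SD=\cQ$ and $\cR_\uS=\cQ_\uS$ in Theorem~\ref{main}, which gives (a).

Under (d), the derived counit $\kS\ot^L_DM\to M$ is the inclusion of the
summand $eM$ by Lemma~\ref{tor}, so (c) holds. Conversely, (c) applied to
modules in degree $0$ gives \Conn\ and \Unit. It also makes the derived
counit of $\kS(s,-)$ injective on homology, which gives \Acyc\
by~\eqref{eqtor}.
\end{proof}

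\section{Operads without augmentation}\label{s5}

The first result applies, for instance, to unital associative and unital
commutative algebras.

\begin{theorem}\label{nonaug}
Let $\cP$ be nontrivial and suppose that $H(\cP)$ is not augmented. Then the
classical and the homotopy extension properties are each equivalent to
\Conn\ and \Ret. The coherent one is equivalent to \Acyc\ and \Ret.

If moreover $H_m(\cP(0))=0$ for some integer $m$, then each of the three
properties holds as soon as all diagrams of the corresponding kind extend.
\end{theorem}

\begin{proof}
Under \Conn\ and \Ret, $\phi$ is an isomorphism by Proposition~\ref{suff}.
Sufficiency follows as in Theorems~\ref{main} and~\ref{main2}.

Conversely, let all diagrams of one of the three kinds extend. We showed
above, without using an augmentation, that every $\SD$-diagram then extends
on homology, that \Conn\ holds, and that \Acyc\ holds in the coherent case.
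Suppose that \Ret\ fails. Then $H(\cP)$ acts on the module $L$ of
Lemma~\ref{L}, placed in any degree we like. To reach a contradiction it is
enough to arrange that constants act as zero.

If $H_m(\cP(0))=0$, place $L$ in degree $m$. If instead a left inverse is
given, use the extension it provides. Its constants act as zero because
those of $\PSD$ do: they factor through colors of $D$, where $L$ vanishes.
\end{proof}

\begin{example}\label{constants}
The assumption on $\cP(0)$ cannot be dropped from the second part of
Theorem~\ref{nonaug}, nor from Corollary~\ref{conj}. Let $\bk=\mathbb Q$,
let $S$ be a point and let $D$ be empty. Choose a bijection
$j\mapsto r_j$ from $\mathbb Z$ to $\mathbb Q$. Let $\cP$ have trivial
differential and be generated by unary operations $\tau,\upsilon_j$ of
degree $0$, constants $c_j$ of degree $j$ and binary operations $\mu_j$ of
degree $-j$, with relations
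\[
(\tau-r_j)\upsilon_j+\mu_j(c_j,-)=1,\qquad j\in\mathbb Z .
\]
An augmentation would send $\tau$ to some $r_j$, and the $j$-th relation
would become $0=1$. So $\phi:\mathbf 1\to\cP$ has no left inverse.

Yet every complex $V\ne0$ is a $\cP$-algebra. Choose a cycle $c\ne0$, of
degree $j$ say, which is not a boundary unless $V$ is acyclic. The chain map
$c\ot-:V\to V\ot V$ has a left inverse $\mu$, since either $\bk c$ is a
direct summand of $V$, or $V$ is an injective complex. Put $\tau=r_j$,
$c_j=c$, $\mu_j=\mu$ and $\upsilon_l=(r_j-r_l)^{-1}$ for $l\ne j$. Let all
other generators act as zero.
\end{example}

For finite diagrams, all nontrivial dg-operads can be treated at once.

\begin{theorem}\label{finite}
Let $S$ be finite and $\cP$ nontrivial. The homotopy extension property
holds if and only if \Conn\ and \Unit\ hold and, in addition, either \Ret\
holds or $\cP$ has an augmented resolution. The same is true for the
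coherent property, with \Acyc\ in place of \Conn.
\end{theorem}

\begin{proof}
Write $\cG\to\cG_\uS$ for $\cR_\SD\to\cR_\uS$ or for $\cQ\to\cQ_\uS$, and
$\alpha:\cG\to\PSD$ for the projection. Suppose that $\cG\to\cG_\uS$ has a
left inverse. We know that \Conn, respectively \Acyc, and \Unit\ follow. If
\Ret\ fails, choose $s$ with $1_s\notin I$. The noninvertible elements of
the finite monoid $S(s,s)$ form an ideal containing $I(s,s)$. Sending them
to $0$ and automorphisms to $1$ gives an algebra map
$(\kS/\kI)(s,s)\to\bk$. Given a resolution $\cP'\to\cP$, lift the map
$\cP'\to\cP\to\PS$ at the color $s$ to $\cG_\uS$. The composite
\[
\cP'\to\cG_\uS\to\cG\to\PSD\to\kS/\kI ,
\]
whose last arrow kills $\PD$, then yields an augmentation of $\cP'$.

For the converse, the case \Ret\ is as in Theorem~\ref{nonaug}. So let
$\cP'\to\cP$ be an augmented resolution. Let $\cT'$ and $\cT\cong\PSD$ be
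the suboperads of Proposition~\ref{suff} for $\cP'$ and $\cP$. The maps
$\cP'_\uS\to\PS$ and $\cT'\to\cT$ are trivial fibrations. So is $\alpha$,
by Theorem~\ref{glue} in the coherent case. Lift $\alpha$ to $\cG\to\cT'$
and extend this lift to a map $\cG_\uS\to\cP'_\uS$ over $\PS$. Composing
with the retraction $\cP'_\uS\to\cT'$ and with $\cT'\to\cT$, we get an
extension $\cG_\uS\to\cT$ of $\alpha$. Lemma~\ref{lift} lifts it through
$\alpha$ to the required left inverse.
\end{proof}

\section{Moves}\label{s6}

In this section $\cP$ is nontrivial and augmented.

\begin{example}
Let $S$ be generated by $f:\bullet\to\circ$ and $g:\circ\to\bullet$ with
$gf=1$, and let $D=\{\bullet\}$. This is Salvatore's move {\bf(S)}
of~\cite{M}. Here $e_\circ=fg$, and \Acyc\ holds by Lemma~\ref{fullsub}.
Imposing also $fg=1$ gives the couple of move {\bf(M1)}, for which \Ret\
holds. In contrast, if $S$ has $f$ as its only nonidentity arrow, then
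$I(\circ,\circ)$ is empty and \Unit\ fails.
\end{example}

\begin{example}\label{poset}
Let $D$ be a nonempty poset. Let $S$ have the same objects, with exactly one
arrow from each object to each object. Then \Ret\ holds, and
$\Fact(u)\cong D$ for all $u$. So the homotopy extension property holds if
and only if $D$ is connected, while the coherent one holds if and only if
$D$ is $\bk$-acyclic.

The poset $\{a<b\}$ gives the couple of move {\bf(M3)}. The poset
$\{a,b<c,d\}$, whose nerve is a circle, gives a couple which has the
homotopy extension property but admits coherent diagrams that do not extend.
In~\cite{M} the two kinds of initial data are related by Lemma~32, whose
hypotheses include the freeness of $D$. The present $D$ is a free category,
so freeness is not enough for that purpose. Theorem~\ref{glue} applies to
the couples of {\bf(M1)}, {\bf(M3)} and {\bf(S)}.
\end{example}

\begin{example}\label{sandwich}
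For $n\ge2$ consider the pointed sets $\{*\}$, $d=\{*,1\}$ and
$s=\{*,1,\dots,n\}$. For $1\le j,l\le n$, let $a_j:d\to s$ send $1$ to $j$,
and let $b_l:s\to d$ send $l$ to $*$ and the other $n-1$ numbers to $1$.
The identities, the constant maps and the maps $a_j$, $b_l$, $a_jb_l$ form a
category $S_n$. Let $D$ be the full subcategory on $\{*\}$ and $d$. Then $I$
consists of all arrows except $1_s$.

Let $G$ be the $n\times n$ matrix with zeros on the diagonal and ones
elsewhere, so that $\det G=\pm(n-1)$. Write $[u]$ for $u$ minus the parallel
constant map. Then $[b_l][a_j]=G_{lj}[1_d]$. If \Unit\ holds, and $C_{jl}$
is the coefficient of $a_jb_l$ in $e_s$, the equations $e_sa_j=a_j$ say that
$CG=1$. Conversely, if $C=G^{-1}$ and $o:s\to s$ is the constant map, then
\[
e_s=o+\sum_{j,l}C_{jl}[a_jb_l]
\]
satisfies \Unit. By Lemma~\ref{fullsub}, the couple $(S_n,D)$ has all three
extension properties if $n-1$ is invertible in $\bk$, and none of them
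otherwise.
\end{example}

By a {\em move\/} we mean a couple $(S_0,D_0)$. To {\em apply\/} it to a
small category $T$ is to pass from $T$ to the pushout of
$S_0\leftarrow D_0\to T$, along an arbitrary functor $D_0\to T$.

\begin{theorem}\label{nolist}
Let $\bk$ be a field. Take finitely many finite couples with the extension
property over $\bk$, together with all couples satisfying \Conn\ and \Unit\
over $\mathbb Z$. Then there is a finite couple $(S,D)$ with all three
extension properties over $\bk$ such that $S$ is not obtained from $D$ by
applying these moves. This remains true if transfinite sequences of moves
and retracts are allowed.
\end{theorem}

\begin{proof}
For a prime $\ell$, call a functor {\em $\ell$-full\/} if restriction of
$\mathbb F_\ell$-linear representations along it is full. This is the left
lifting property with respect to the functor that sends a linear map to the
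pair formed by its source and target. So $\ell$-full functors are closed
under pushouts, transfinite compositions and retracts. By
Proposition~\ref{full}, a couple satisfying \Conn\ and \Unit\ over
$\mathbb Z$ is $\ell$-full for all $\ell$.

Now take a finite couple satisfying \Conn\ and \Unit\ over $\bk$. Regard
$\mathbb ZI$ as a ring without unit, in which noncomposable arrows have
product zero. Condition \Unit\ says that $\kI$ has a unit. This unit solves
linear equations with integer coefficients, so it is defined over the prime
field. Hence some $a\in\mathbb ZI$ maps to an invertible scalar multiple of
it. Left and right multiplication by $a$ on $\mathbb ZI$ then have nonzero
determinants.

If $\ell$ divides neither determinant, both multiplications are bijective on
$\mathbb F_\ell I$. The solutions of $ae'=a$ and $e''a=a$ are then a left
and a right unit, so $\mathbb F_\ell I$ has a unit. Thus the couple is
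$\ell$-full for all but finitely many $\ell$.

Choose a prime $\ell$, different from the characteristic of $\bk$, for which
all the given moves are $\ell$-full. The couple $(S_{\ell+1},D)$ of
Example~\ref{sandwich} has the three extension properties over $\bk$, but it
is not $\ell$-full.
\end{proof}

\section{Appendix (remaining proofs)}\label{s7}

Call a complex {\em flat\/} if tensoring with it over $\bk$ preserves
homology isomorphisms. Recall that a homology isomorphism between flat
complexes remains one after tensoring with any complex. We call a module or
an operad flat if all its components are flat complexes. Left modules may
take values in collections, that is, they may have inputs.

\begin{lemma}\label{flat}
Let $\cU$ be a flat unary operad and $\cU\to\cW=\cU*\Gamma(Z)$ a
cofibration. The functors $\cW\circ_\cU-$ and $(\cW/\cU)\circ_\cU-$ preserve
flat left modules and homology isomorphisms between them. If $\cW$ is unary,
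they preserve all homology isomorphisms, and the same statements hold for
right modules.
\end{lemma}

\begin{proof}
As a graded right module, $\cW=\cU\oplus(W\circ\cU)$. Here $W$ is spanned by
the trees with at least one vertex, whose vertices are decorated by $Z$ and
whose root and inner edges are decorated by $\cU$. It suffices to treat
$(\cW/\cU)\circ_\cU N=W\circ N$.

The {\em type\/} of a tree is the finitely supported function assigning to
$j$ the number of vertices decorated by $Z_j$. Compare two types at the
largest index where they differ. This is a well-ordering, and applying the
differential to a vertex lowers the type. So $W\circ N$ has an exhaustive
well-ordered filtration, split as a graded module. Its quotients are the
complexes $W_\tau\circ N$, one for each type $\tau$, with the differential
coming from $\cU$ and $N$ alone.

If the $Z_j$ are free, $W_\tau\circ N$ is a direct sum of shifted tensor
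products of components of $\cU$ and $N$. In general it is a natural retract
of such a sum. If $\cW$ is unary, $N$ occurs exactly once in each product.
The claims follow for the quotients, hence for $W\circ N$. The case of right
modules is symmetric.
\end{proof}

Starting from the initial operad, the lemma shows that $\cA$ and $\cB$ are
flat. Starting from $\kD$, it shows that $\cE$ is flat. When applying it to
$\cA\to\cB$ or $\kD\to\cE$, we extend modules by zero to the colors outside
$D$.

\begin{proof}[Proof of Lemma~\ref{compare}]
(i) The first claim is part of Lemma~\ref{flat}. It implies that
$\cB\ot_\cA\cA\to\cB\ot_\cA\kD$ is a homology isomorphism. So
$\cB\ot_\cA\kD$ and $\cE$ are resolutions of the right $D$-module $\kS$, and
tensoring with either of them over $D$ preserves homology isomorphisms. Both
therefore compute the derived tensor product, and $\gamma$ induces the
comparison between them.

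(ii) The first and the composite map factor through $\PD\circ_\cA\cB$. The
map $\cO\circ_\cA\cB\to\PD\circ_\cA\cB$ is a homology isomorphism, by
Lemma~\ref{flat} for right modules applied to one input at a time.
By~\eqref{PSformula}, the components of $\PD\circ_\cA\cB$,
$\PD\circ_\kD\cE$ and $\PS$ with output $d\in D$ have the form
\[
\cP(n)\ot M(s_1,d)\ot\cdots\ot M(s_n,d),
\]
with $M=\kD\ot_\cA\cB$, $\cE$ and $\kS$, respectively. By Lemma~\ref{flat},
the three complexes $M(s,d)$ are flat and the maps between them are homology
isomorphisms. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
The operad $\cQ$ is obtained from the initial operad by a cofibration, and
it surjects onto $\PSD$. By Proposition~\ref{suff}, we have to show that
$\cQ\to\cT$ is a homology isomorphism. Lemmas~\ref{compare} and~\ref{tor}
give homology isomorphisms
\begin{equation}\label{two}
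\cB\ot_\cA\cB\longrightarrow e\,\kS,\qquad
\cB\ot_\cA(\cO\circ_\cA\cB)\longrightarrow e\PS .
\end{equation}
This is the only place where the full strength of \Acyc\ is used.

Write $\cA=\Gamma(Z_\cA)$, $\cB=\Gamma(Z_\cA,Z_\cB)$ and
$\cO=\Gamma(Z_\cA,Z_\cO)$. Then $\cQ$ is spanned by trees with vertices of
three kinds, of which the first two are unary. Deleting the
$Z_\cB$-vertices cuts a tree into connected pieces. Call a piece a
{\em block\/} if it contains a $Z_\cO$-vertex, and define the {\em weight\/}
of the tree as its number of blocks. The differential may merge two blocks
or destroy one, but it never raises the weight. So the trees of weight at
most $w$ span a subcomplex $\cQ_{\le w}$, and these subcomplexes exhaust
$\cQ$.

We have $\cQ_{\le0}=\cB$. The natural maps form a morphism of short exact
sequences
\[
\begin{array}{ccccccccc}
0&\to&\cB\ot_\cA\cB&\to&\cB\oplus\bigl(\cB\ot_\cA(\cO\circ_\cA\cB)\bigr)
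&\to&\cQ_{\le1}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&e\,\kS&\to&\kS\oplus e\PS&\to&\cT&\to&0 .
\end{array}
\]
The upper row is exact because, as a graded module,
$\cB\ot_\cA(\cO\circ_\cA\cB)$ is the direct sum of $\cB\ot_\cA\cB$ and the
span of the trees of weight $1$. By~\eqref{two}, $\cQ_{\le1}\to\cT$ is a
homology isomorphism. It remains to prove that
$\gr_w\cQ=\cQ_{\le w}/\cQ_{\le w-1}$ is acyclic for $w\ge2$.

Put $\overline\cO:=\cO/\cA$. Let $\overline\cB$ be the quotient by $\cA$ of
the part of $\cB$ with input and output in $D$. Let
$K=\bigoplus_{w\ge1}K_w$ be the subcomplex of $\gr\cQ$ spanned by the trees
whose root vertex lies in a block. Let $N=\bigoplus_{w\ge0}N_w$ be the
quotient by $K$ of the part of $\gr\cQ$ with output in $D$. Thus $N_0$ is
the part of $\cB$ with output in $D$. Cutting a tree at the output, or at
the inputs, of the block nearest to its root gives
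\begin{equation}\label{rec}
\gr_w\cQ=\cB\ot_\cA K_w,\quad N_w=\overline\cB\ot_\cA K_w\quad(w\ge1),
\qquad K=\overline\cO\circ_\cA N .
\end{equation}
In the last formula $\overline\cO$ has weight $1$. That formula respects
differentials, because the terms lowering the weight are exactly those in
which a block loses its last $Z_\cO$-vertex, or the path between two
neighboring blocks loses its last $Z_\cB$-vertex. By~\eqref{rec},
Lemma~\ref{flat} and induction on $w$, all $K_w$ and $N_w$ are flat.

For a left $\cA$-module $M$, the complex $\overline\cB\ot_\cA M$ is the
cokernel of the injection $M\to(\cB\ot_\cA M)|_D$. Since $e_d=1_d$ for
$d\in D$, it follows from~\eqref{two} and Lemma~\ref{compare}(ii) that this
injection is a homology isomorphism for $M=N_0$ and for
$M=\cO\circ_\cA\cB$. The exact sequence
\[
0\longrightarrow N_0\longrightarrow\cO\circ_\cA\cB\longrightarrow K_1
\longrightarrow0
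\]
splits as a sequence of graded $\cA$-modules. Hence
$N_1=\overline\cB\ot_\cA K_1$ is acyclic.

Let $w\ge2$ and suppose that $N_1,\dots,N_{w-1}$ are acyclic. By
Lemma~\ref{flat}, the inclusion
\[
\overline\cO\circ_\cA N_0\longrightarrow
\overline\cO\circ_\cA(N_0\oplus\cdots\oplus N_{w-1})
\]
is a homology isomorphism. Its source has weight $1$, and the part of weight
$w$ of its target is $K_w$. So $K_w$ is acyclic. By~\eqref{rec} and
Lemma~\ref{flat}, so are $N_w$ and $\gr_w\cQ$. This completes the induction
and the proof.
\end{proof}

\end{document}
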